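\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hanf}{\operatorname{Hanf}}
\newcommand{\conc}{{}^\frown}

\begin{document}

\title{Categoricity Spectra of Finite Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a good diagram of a theory $T$, let $\theta=|T|+|D|$, and let $\K$ be the class of $(D,\aleph_0)$-homogeneous models. O.~Lessmann proved that if $D$ is totally transcendental, then categoricity of $\K$ in one cardinal above $\theta$ implies categoricity in all of them. Without total transcendence, work of T.~Hyttinen and S.~Vasey transfers categoricity upward, and downward to $\beth_{(2^\theta)^+}$. We find the optimal form of the theorem without this hypothesis. Above $\theta$, the cardinals in which $\K$ fails to be categorical are those in which a certain sentence of $L_{\theta^+\omega}$ has a model, and in all other cardinals the models are prime and minimal over the realizations of any big type. Our main result is the converse: every sentence of $L_{\theta^+\omega}$ arises in this way, even from a class of atomic models. The converse is proved in ZFC for every $\theta\geq(2^{\aleph_0})^{+\omega}$ outside certain intervals beginning at weakly inaccessible cardinals. For these $\theta$, the exact threshold for categoricity transfer is the Hanf number of $L_{\theta^+\omega}$. In particular, the {\L}o\'s conjecture fails in homogeneous model theory.
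\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

For a first-order theory $T$, categoricity above $|T|$ does not depend on the cardinal. M.~Morley \cite{Mo} proved this for countable $T$. J.~Baldwin and A.~Lachlan \cite{BL} explained it by showing that the models are prime and minimal over a pregeometry. S.~Shelah \cite{Sh74} then settled the {\L}o\'s conjecture for languages of any size.

One of the first nonelementary settings in which these ideas were tested is that of finite diagrams, due to Shelah \cite{Sh70} and closely related to H.~J.~Keisler's work on $L_{\omega_1\omega}$ \cite{Ke}. One fixes the set $D$ of types that may be realized, and assumes that $D$ is \emph{good}, meaning that it has large homogeneous models. Let $\theta=|T|+|D|$ and let $\K$ be the class of $(D,\aleph_0)$-homogeneous models. O.~Lessmann \cite{Le} defined a rank for $D$ and called $D$ \emph{totally transcendental} when the rank is bounded. Under that hypothesis he proved that $\K$ is categorical in some $\lambda>\theta$ if and only if it is categorical in all $\lambda>\theta$, and that its members are then prime and minimal over the realizations of a minimal type. For classes of atomic models, he showed that the hypothesis follows from categoricity when $|T|<2^{\aleph_0}$.

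Later work dispenses with total transcendence but reaches a weaker conclusion. T.~Hyttinen \cite{Hy} showed that categoricity in $\lambda>|T|$ gives categoricity in all $\lambda'\geq\min(\lambda,\beth_{(2^{|T|})^+})$, provided that $\lambda\neq|T|^{+\omega}$, and S.~Vasey \cite{Va} removed the exception. S.~Leung \cite{Leu} extended this to short abstract elementary classes with amalgamation over sets. He pointed out that the known downward transfers stop at the Hanf number, and that his example with a large first categoricity cardinal lacks both amalgamation and joint embedding. For arbitrary abstract elementary classes, the recent preprints \cite{O1,O2} announce a proof of eventual categoricity and, under CH, a failure of the conjectured threshold. These statements leave open what a good diagram can do between $\theta^+$ and $\beth_{(2^\theta)^+}$, and in particular whether Lessmann's transfer needs total transcendence at all.

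We answer both questions by proving the following.
\begin{enumerate}
\item For every good $D$ there is a sentence $\psi$ of $L_{\theta^+\omega}$ such that, for $\lambda>\theta$, the class $\K$ is categorical in $\lambda$ exactly when $\psi$ has no model of cardinality $\lambda$. In these cardinals the members of $\K$ are $D$-homogeneous, and are prime and minimal over the realizations of any big type (Theorem \ref{transfer}).
\item Conversely, if $\theta$ is \emph{suitable}, then every sentence of $L_{\theta^+\omega}$ is related in this way to a good diagram with $|T|=|D|=\theta$ (Theorem \ref{main}).
\end{enumerate}
The unsuitable cardinals are those below $(2^{\aleph_0})^{+\omega}$ and those in an interval $[\kappa,(\kappa^{\aleph_0})^{+\omega})$ with $\kappa$ weakly inaccessible. For all other $\theta$ we obtain a complete description of the possible spectra. The bound $\beth_{(2^\theta)^+}$ drops to the Hanf number of $L_{\theta^+\omega}$ and can drop no further. We do not settle the converse for unsuitable $\theta\geq2^{\aleph_0}$.

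Statement (1) is a short deduction from the results of Shelah and Vasey by classical arguments. The new construction is the one behind (2), and it borrows several ideas. That pigeonhole arguments over uncountably many sorts can constrain atomic models goes back to J.~Knight \cite{Kn} and to M.~C.~Laskowski and Shelah \cite{LS}. Fibres over tuples from a pure set, made of finite modifications of a fixed function, appear in the example of B.~Hart and Shelah \cite{HS}. Lemma \ref{cover} is a variant of the free constructions of sharply transitive actions; see \cite{NS} for versions on Fra\"iss\'e structures. The stepping-up argument in Lemma \ref{scheme} is J.~Mycielski's \cite{My}.

The sections have the following contents.
\begin{description}
\item[Section 1] We fix notation and state the results that we quote.
\item[Section 2] We extend a sequence of group actions in such a way that a few new points fix only a few old points, while a set meeting every new orbit produces a translate of a prescribed set of old points.
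\item[Section 3] We translate a sentence into a colouring problem on tuples. Iterating Section 2, we attach to each infinite set $I$ a homogeneous atomic model $M(I)$. It has a proper elementary submodel containing $I$ exactly when the colouring problem is solvable on $I$.
\item[Section 4] We prove (1) and (2) and compute the threshold.
\end{description}

\section{The Context}

Let $T$ be a complete first-order theory. A \emph{diagram} $D$ is the set of types over $\emptyset$ of the finite tuples of some model of $T$. A \emph{$D$-set} is a subset of a model of $T$ all of whose finite tuples have their types in $D$. A \emph{$D$-model} is a model of $T$ which is a $D$-set. We write $S_D(A)$ for the set of types $\tp(c,A)$ such that $A\cup\{c\}$ is a $D$-set.

\begin{definition}
\begin{enumerate}
\item A $D$-model $M$ is \emph{$(D,\lambda)$-homogeneous} if it realizes every type in $S_D(A)$ whenever $A\subseteq M$ and $|A|<\lambda$. It is \emph{$D$-homogeneous} if this holds for $\lambda=\|M\|$.
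\item $D$ is \emph{good} if for each $\lambda$ it has a $(D,\lambda)$-homogeneous model of cardinality at least $\lambda$.
\item $D$ is \emph{stable in $\lambda$} if $|S_D(A)|\leq\lambda$ for all $D$-sets $A$ with $|A|\leq\lambda$.
\item A type is \emph{big} if it has arbitrarily many realizations in $D$-models.
\item $\K$ is the class of $(D,\aleph_0)$-homogeneous models. A model $M\in\K$ is \emph{prime} over $A\subseteq M$ if every elementary map from $A$ into a member of $\K$ extends to $M$. It is \emph{minimal} over $A$ if no proper elementary submodel of $M$ containing $A$ belongs to $\K$.
\end{enumerate}
\end{definition}

Goodness is the standing hypothesis of \cite{Le}. If $D$ is the set of isolated types, then both $\K$ and the class of $D$-models are the class of atomic models of $T$. We use four known results.

\begin{theorem}[\cite{KM,Sh70}]\label{hom}
Suppose that $M$ realizes exactly the types in $D$, and that every partial elementary map of $M$ of cardinality less than $\lambda$ extends to an automorphism. Then $M$ is $(D,\lambda)$-homogeneous.

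Every $D$-set of cardinality at most $\lambda$ embeds elementarily into every $(D,\lambda)$-homogeneous model, and any two $D$-homogeneous models of the same cardinality are isomorphic. In both cases the map can be chosen to extend a given finite elementary map.
\end{theorem}

\begin{theorem}[{\cite[Section 5]{Sh70}}]\label{primes}
If $D$ is good and stable in a regular $\chi>|T|$, then over every $D$-set there is a model which is prime in the class of $(D,\chi)$-homogeneous models.
\end{theorem}

\begin{theorem}[{\cite[3.2, 3.3, 4.4, 4.6, 4.22]{Va}}]\label{vasey}
Suppose that $D$ is good and the class of $D$-models is categorical in some $\lambda>|T|$. Then it is categorical in every $\lambda'\geq\lambda$, and $D$ is stable in every $\mu\geq|T|$. For each $\mu>|T|$ there is exactly one $(D,|T|^+)$-homogeneous model of cardinality $\mu$ up to isomorphism, and it is $D$-homogeneous.
\end{theorem}

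Let $\Hanf(\theta)$ be the least cardinal such that every sentence of $L_{\theta^+\omega}$ with a model of at least that cardinality has arbitrarily large models.

\begin{theorem}[{\cite{Ch}, \cite[VII.5]{Sh90}}]\label{chang}
The models of a sentence of $L_{\theta^+\omega}$ are the reducts of the models of a first-order theory of cardinality at most $\theta$ which omit a fixed set of at most $\theta$ partial types. Moreover,
\[
\beth_{\theta^+}\leq\Hanf(\theta)<\beth_{(2^\theta)^+}.
\]
\end{theorem}

\begin{remark}\label{atomic}
Theorem \ref{vasey} applies to $\K$, with $|T|+|D|$ in place of $|T|$. To see this, expand each member of $\K$ by a predicate for each type in $D$. Finite elementary maps form back-and-forth systems between members of $\K$. So the expansions are atomic models of a single theory $T^*$, and no elementary maps are lost. Conversely, every tuple in an atomic model of $T^*$ satisfies one of the new predicates. The theory $T^*$ asserts that each type in $D$ over such a tuple is realized, so the reduct lies in $\K$.
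\end{remark}

\begin{definition}
Given $\theta$, call a cardinal $\nu\geq2$ \emph{small} if $(\nu^{\aleph_0})^{+\omega}\leq\theta$. Call $\theta$ \emph{suitable} if $\aleph_0$ and all weakly inaccessible cardinals $\kappa\leq\theta$ are small.
\end{definition}

Every cardinal $(\mu^{\aleph_0})^{+\omega}$ with $\mu\geq2$ is suitable, as is every singular strong limit cardinal. If $\nu$ is small, then so are $\nu^{\aleph_0}$ and $(\nu^{\aleph_0})^+$, by Hausdorff's formula.

\section{Graphs, Covers and Extensions of Actions}

This section concerns group actions only. We write $H_{(E)}$ for the pointwise stabilizer of $E$ in $H$. A \emph{pointed action} is an action with a distinguished fixed point, always written $*$.

Given a pointed action of $G$ on $B$, a \emph{graph} is a set $\Gamma=A\sqcup\Lambda$ with a colouring $f:A\times\Lambda\to B$. Subgraphs are induced, and embeddings preserve the two sides and the colours.

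\begin{lemma}\label{graph}
Let $(G,B)$ be a pointed action and let $(B^s)_{s\in S}$ be a nonempty family of subsets of $B$ containing $*$. Suppose $|G|+|B|+|S|+\aleph_0\leq\nu$. Then there are a graph $\Gamma=A\sqcup\Lambda$ of cardinality at most $\nu$, an action of $G$ on each side with $f(gx,gz)=gf(x,z)$, subgraphs $\Gamma^s=A^s\sqcup\Lambda^s$, and a nonempty set $Q\subseteq\bigcap_s\Lambda^s$ of $G$-fixed vertices, such that:
\begin{enumerate}
\item Every isomorphism between finite subgraphs of $\Gamma$ extends to an automorphism.
\item $\Gamma^s$ has its colours in $B^s$. If $C$ is a finite graph with colours in $B^s$, then every embedding of a subgraph of $C$ into $\Gamma^s$ extends to $C$.
\item $f[gA^s\times g'\Lambda^t]=B$ whenever $s\neq t$ and $g,g'\in G$.
\item For each $x\in A$ there are $g\in G$ and $s\in S$ with $gB^s\subseteq f[\{x\}\times Q]$.
\end{enumerate}
\end{lemma}

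\begin{proof}
We start from the empty graph and add vertices. Any colour left unspecified is $*$, and a vertex can be put into $\Gamma^s$ only when it is created. Throughout, $G$ acts freely on $A$, the sets $A^s$ are pairwise disjoint, their union meets each orbit at most once, and $\Gamma^s$ has its colours in $B^s$.

If $\Gamma'$ is any graph extending the current graph $\Gamma$, we can restore the action as follows. Pass to $\Gamma\sqcup(G\times(\Gamma'\setminus\Gamma))$, with $G$ acting on the first factor of the new part. Identify each new vertex $x$ with $(1,x)$, and set $f(gx,gz)=gf(x,z)$ for $x,z$ on the two sides of $\Gamma'$. This is well defined because the new orbits are free. Now repeat the following three steps $\omega$ times.

\emph{Step 1.} For each $s$, each finite subgraph of $\Gamma^s$, and each one-vertex extension of it with colours in $B^s$, add a new vertex realizing the extension and put it into $\Gamma^s$. Restore the action.

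\emph{Step 2.} Consider all isomorphisms between finite subgraphs, and all maps produced by the previous instance of this step. Extend each of them so that its domain and range contain the graph present at the start of the step. To enlarge a domain, add fresh copies of the missing vertices, coloured so as to serve as their images. Ranges are treated symmetrically. Restore the action.

\emph{Step 3.} Choose a set $A_0\supseteq\bigcup_sA^s$ of representatives for the orbits on $A$. For $x\in A_0$ and $b\in B$, add to $\Lambda$ a new $G$-fixed vertex $\ell_{x,b}$ with
\[
f(gx,\ell_{x,b})=gb\qquad(g\in G).
\]
Put it into $\Lambda^s$ unless $x\in A^s$ and $b\notin B^s$. Since $A^s$ can meet the orbit of $x$ only in $x$, the colours of $\Gamma^s$ remain in $B^s$.

In the union, (1) and (2) hold by Steps 2 and 1. Let $Q$ consist of those $\ell_{x,b}$ which lie in every $\Lambda^s$; it contains every $\ell_{x,*}$. For (3), take $x\in A^s$. Since $x\notin A^t$, every $\ell_{x,b}$ lies in $\Lambda^t$, and $f(gx,g'\ell_{x,b})=gb$. For (4), write the given vertex as $gx$, with $x\in A_0$ at some stage. If $x\in A^s$, then $\ell_{x,b}\in Q$ for all $b\in B^s$. If $x$ lies in no $A^s$, then $\ell_{x,b}\in Q$ for all $b\in B$.
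\end{proof}

The next lemma will be the source of homogeneity.

\begin{lemma}\label{cover}
Let $H'$ act on a nonempty set $V$ and let $j<\omega$. There are an action of a group $H$ on a set $\tilde V$, both of cardinality at most $|H'|+|V|+\aleph_0$, a surjective homomorphism $\pi:H\to H'$, and an equivariant surjection $\pi:\tilde V\to V$, such that for $E\subseteq\tilde V$:
\begin{enumerate}
\item if $|E|\leq j$, then $\pi[H_{(E)}]=H'_{(\pi E)}$;
\item if $|E|>j$, then $H_{(E)}=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We build an increasing sequence of actions $(H_n,V_n)$ over $(H',V)$, each satisfying (2). Let $H_0=H'$ act on the first factor of $V_0=H'\times V$, and let $\pi(h,w)=hw$.

Given $(H_n,V_n)$, take a letter $t$ for each pair $(E_t,h_t)$ with $E_t\subseteq V_n$, $|E_t|\leq j$ and $h_t\in H'_{(\pi E_t)}$. Let $H_{n+1}$ be the free product of $H_n$ with the free group on these letters, and put $\pi(t)=h_t$. Let $V_{n+1}$ be the quotient of $H_{n+1}\times V_n$ by the identifications
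\[
(gh,w)\sim(g,hw)\quad(h\in H_n),\qquad (gt,e)\sim(g,e)\quad(e\in E_t).
\]
The group $H_{n+1}$ acts on the first coordinate, and $\pi(g,w)=\pi(g)\pi(w)$ respects the identifications.

Consider the Bass--Serre tree with vertices $gH_n$ and with an edge $(g,t)$ from $gH_n$ to $gtH_n$ (see \cite{Se}). The group $H_{n+1}$ acts on it without inversions and freely on the edges. The set $V_{n+1}$ is obtained by placing a copy of $V_n$ at each vertex and gluing along each edge by a partial bijection of size at most $j$. As there are no cycles, each copy embeds in $V_{n+1}$. In particular $w\mapsto(1,w)$ is injective. Also, the vertices whose copy contains a given point span a subtree, and each edge belongs to the subtrees of at most $j$ points.

Suppose $g\neq1$ fixes $j+1$ points of $V_{n+1}$. Then it preserves each of their subtrees. If $g$ fixes no vertex, its axis lies in all these subtrees, which is impossible. Otherwise $g$ fixes exactly one vertex, since it fixes no edge. The projection of this vertex to an invariant subtree is also fixed, so the vertex lies in all $j+1$ subtrees. Hence a conjugate of $g$ lies in $H_n$ and fixes $j+1$ points of $V_n$, contrary to the induction hypothesis.

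The union of the sequence therefore satisfies (2). It satisfies (1) because $t$ fixes $E_t$ pointwise and maps to $h_t$.
\end{proof}

We now combine the two lemmas. Products over $j$ are always taken over $j<\omega$, and maps and actions on them are coordinatewise.

\begin{theorem}[Extension]\label{ext}
Let $\nu=\nu^{\aleph_0}$ be infinite and let $0<|S|\leq\nu$. For each $j<\omega$, let $(G_j,B_j)$ be a pointed action with $|G_j|,|B_j|\leq\nu$, and let $*\in B^s_j\subseteq B_j$ for $s\in S$. Then there are faithful pointed actions $(H_j,W_j)$ with $|H_j|,|W_j|\leq\nu^+$, surjective homomorphisms $H_j\to G_j$, equivariant maps $F_j:W_j^2\to B_j$, and sets $*\in W^s_j\subseteq W_j$, such that:
\begin{enumerate}
\item If $E\subseteq W_j$ has more than $j$ points other than $*$, then its pointwise stabilizer is trivial. Otherwise, each $g\in G_j$ fixing $F_j[E^2]$ pointwise has a lift to $H_j$ fixing $E$ pointwise.
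\item $F_j[(W^s_j)^2]\subseteq B^s_j$. Suppose $E\subseteq C\subseteq W_j$, $|C|\leq j$ and $E\subseteq W^s_j$. If $g\in G_j$ fixes $F_j[E^2]$ pointwise and maps $F_j[C^2]$ into $B^s_j$, then $g$ has a lift which fixes $E$ pointwise and maps $C$ into $W^s_j$.
\item $F_j[hW^s_j\times h'W^t_j]=B_j$ whenever $s\neq t$ and $h,h'\in H_j$.
\item If $X\subseteq\prod_jW_j$ meets every orbit of $\prod_jH_j$, then there are $g_j\in G_j$ and $s_j\in S$ with
\[
\prod_j g_jB^{s_j}_j\subseteq F[X^2],\qquad\text{where }F=(F_j)_{j<\omega}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $j$ and omit it from the subscripts until we come to (4). Apply Lemma \ref{graph}. Conjugation by an element of $G$ takes automorphisms of $\Gamma$ to automorphisms. So there is a group $N$ of at most $\nu$ automorphisms which is normalized by $G$ and witnesses Lemma \ref{graph}(1). Put
\[
H'=\Bigl(\bigoplus_{\alpha<\nu^+}N\Bigr)\rtimes G,\qquad V=(\nu^+\times\Gamma)\sqcup Y,
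\]
where $Y$ is the set of functions $y:\nu^+\to\Lambda$ which take a single value from $Q$ at all but finitely many arguments. An element $h=((n_\alpha)_\alpha,g)$ acts by
\[
h(\alpha,x)=(\alpha,n_\alpha gx),\qquad (hy)(\alpha)=n_\alpha g\,y(\alpha).
\]
Since $G$ fixes $Q$ pointwise, $hy$ and $y$ differ at only finitely many arguments. For $x\in A$, $z\in\Lambda$ and $y\in Y$ let
\[
F'((\alpha,x),(\alpha,z))=f(x,z),\qquad F'((\alpha,x),y)=f(x,y(\alpha)),
\]
and let $F'$ be $*$ on all other pairs. Then $F'$ is equivariant. Let $V^s$ consist of $\nu^+\times\Gamma^s$ and the members of $Y$ with range in $\Lambda^s$. Clearly $F'[(V^s)^2]\subseteq B^s$.

Apply Lemma \ref{cover} to $(H',V)$ and $j$. Set $W=\tilde V\sqcup\{*\}$ and $W^s=\pi^{-1}[V^s]\cup\{*\}$. Let $F(w,w')=F'(\pi w,\pi w')$, with value $*$ if either argument is $*$. The first sentence of (1) holds by Lemma \ref{cover}(2), and it implies faithfulness because $W$ is infinite.

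By Lemma \ref{cover}(1), it is enough to prove the lifting assertions of (1) and (2) for finite sets $E\subseteq C\subseteq V$ and the group $H'$. For (1), take $C=E$. Let
\[
E_\alpha=\{x:(\alpha,x)\in E\}\cup\{y(\alpha):y\in E\cap Y\},
\]
and define $C_\alpha$ in the same way. For all but finitely many $\alpha$ we have $C_\alpha\subseteq Q$, and for these we take $n_\alpha=1$. Consider any other $\alpha$. The colours of $E_\alpha$ lie in $F'[E^2]$, so $gx\mapsto x$ is an isomorphism from $gE_\alpha$ onto $E_\alpha$. In case (2), we have $E_\alpha\subseteq\Gamma^s$ and the colours of $gC_\alpha$ lie in $B^s$, so we first extend this isomorphism to an embedding of $gC_\alpha$ into $\Gamma^s$. In both cases, extend the resulting map to some $n_\alpha\in N$. Then $((n_\alpha)_\alpha,g)$ is the required lift.

For (3), choose a coordinate $\alpha$ at which both $\pi h$ and $\pi h'$ have trivial $N$-component. They act on $\{\alpha\}\times\Gamma$ as elements of $G$, so Lemma \ref{graph}(3) applies.

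For (4), let $X'$ be the image of $X\cap\prod_j\tilde V_j$ in $\prod_jV_j$. It meets every orbit of $\prod_jH'_j$. So for each $\ell\in\prod_jQ_j$ there is $y^\ell\in X'\cap\prod_jY_j$ such that each $y^\ell_j$ differs from the constant function $\ell_j$ at only finitely many arguments. There are at most $\nu^{\aleph_0}=\nu$ sequences $\ell$. Hence some $\alpha<\nu^+$ satisfies $y^\ell_j(\alpha)=\ell_j$ for all $\ell$ and $j$. The set $\prod_j(\{\alpha\}\times A_j)$ is nonempty and invariant, so it contains a member $((\alpha,x_j))_j$ of $X'$. Pairing this member with the $y^\ell$ gives
\[
\prod_jf_j[\{x_j\}\times Q_j]\subseteq F[X^2].
\]
Lemma \ref{graph}(4) completes the proof.
\end{proof}

\section{Schemes and Homogeneous Models}

\begin{hypothesis}
In this section $\theta$ is suitable and $U$ is a nonprincipal ultrafilter on $\omega$.
\end{hypothesis}

We first replace sentences by colouring problems.

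\begin{definition}
A \emph{scheme} consists of $\theta$ symbols and at most $\theta$ constraints.
\begin{enumerate}
\item Each symbol $\xi$ has a finite arity and a set $\Delta_\xi$ of at least two \emph{values}. A \emph{cell} over a set $I$ is a formal expression $z=\xi(\bar a)$, where $\bar a$ is a tuple from $I$ of that arity. We put $\Delta_z=\Delta_\xi$.
\item A \emph{constraint} is a nonempty list $z_1,\dots,z_m$ of distinct cells over a fixed countably infinite set of variables, together with a relation $R\subseteq\prod_r\Delta_{z_r}$. An \emph{instance} over $I$ is a constraint together with an injective substitution of elements of $I$ for its variables. It thus has a list of distinct cells over $I$.
\item A \emph{solution} on $I$ assigns to each cell $z$ over $I$ a value in $\Delta_z$, so that the cells of each instance receive a tuple in its relation.
\end{enumerate}
\end{definition}

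\begin{lemma}\label{scheme}
For each sentence $\psi$ of $L_{\theta^+\omega}$ there is a scheme, with all $|\Delta_\xi|$ small, which has a solution on an infinite set $I$ if and only if $\psi$ has a model of cardinality at least $|I|$.
\end{lemma}

\begin{proof}
First allow $|\Delta_\xi|\leq\theta$. Represent $\psi$ as in Theorem \ref{chang} by a theory $T_1$ with Skolem functions and a set of types to be omitted, each containing at least two formulas. For each formula $\varphi(\bar x)$ take a symbol $\xi_\varphi$ with values true and false. For each of the types $p$ and each tuple of terms $\bar t(\bar x)$ of matching length, take a symbol $\xi_{p,\bar t}$ with $p$ as its set of values. Add unused symbols if there are fewer than $\theta$.

For each finite list of cells of the first kind, require that their values be the truth values of the corresponding formulas in some model of $T_1$, under some injective assignment of the variables. For $\varphi\in p$, require that $\xi_{\varphi(\bar t)}(\bar x)$ be false if $\xi_{p,\bar t}(\bar x)$ has value $\varphi$. A model of $\psi$ containing $I$ gives a solution. Conversely, by compactness a solution describes a copy of $I$ in a model of $T_1$, and the Skolem hull of this copy omits all the types.

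To reduce the sets of values, we claim that every infinite discrete space $\rho\leq\theta$ is homeomorphic to a closed subspace of a product of at most $\theta$ small discrete spaces. Regular limit cardinals $\rho\leq\theta$ are themselves small. By induction, it suffices to find for any other $\rho$ a closed discrete set of cardinality $\rho$ in a product of at most $\rho$ smaller discrete spaces.

If $\rho=\sum_{i<\kappa}\rho_i$ with $\kappa,\rho_i<\rho$, use the points $(i,y)\in\kappa\times\prod_{i'<\kappa}\rho_{i'}$ such that $y$ vanishes off the coordinate $i$. If $\rho=\mu^+$, choose injections $e_\beta:\beta\to\mu\setminus\{0\}$ for $\beta<\rho$. Define $y_\beta\in\mu^\rho$ by letting $y_\beta(\alpha)$ be $e_\beta(\alpha)$, $0$ or $e_\alpha(\beta)$ according as $\alpha<\beta$, $\alpha=\beta$ or $\alpha>\beta$. These points are distinct. Given any $y\in\mu^\rho$, pick $\alpha<\alpha'$ with $y(\alpha)=y(\alpha')$. If $y_\beta$ agrees with $y$ at both coordinates, then $\beta\leq\alpha'$, and so $y(\alpha')$ determines $\beta$. Thus $y$ has a neighbourhood containing at most one $y_\beta$. The claim follows.

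Now regard each $\Delta_\xi$ as a closed discrete subset of such a product, and replace $\xi$ by one symbol for each coordinate. For each old cell, require that any finitely many of its coordinates agree with a point of $\Delta_\xi$. Since $\Delta_\xi$ is closed, this says that the coordinates together form a point of $\Delta_\xi$. Each such point is isolated in $\Delta_\xi$ by finitely many coordinates. So each tuple forbidden by an old constraint can be forbidden by a new one. There are at most $\theta$ new constraints, and the solutions of the two schemes correspond.
\end{proof}

Fix a scheme with small sets of values. We shall let a constraint carry a sequence of relations $(R_j)_{j<\omega}$. For the given constraints, $R_j=R$. For each cell $z$ over the variables we add the following \emph{auxiliary} constraints, whose only cell is $z$:
\begin{enumerate}
\item[(a)] for each $Z\subseteq\omega$ not in $U$, the constraint with $R_j=\emptyset$ for $j\in Z$ and $R_j=\Delta_z$ for $j\notin Z$;
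\item[(b)] for each $\rho\in\Delta_z^\omega$ which is not constant on any set in $U$, the constraint with $R_j=\Delta_z\setminus\{\rho(j)\}$.
\end{enumerate}
There are still at most $\theta$ constraints. The word ``solution'' continues to refer to the original scheme. A solution satisfies each instance, auxiliary or not, for $U$-almost all $j$.

\begin{definition}
A \emph{node} over $I$ is a finite sequence of cells and instances over $I$. Its \emph{shape} is the corresponding sequence of symbols and constraints. Its \emph{support} is the finite set of elements of $I$ occurring in it. The empty node has no predecessors. If $z$ is a cell, the only \emph{predecessor} of $v\conc z$ is $v$. If $c$ is an instance with cells $z_1,\dots,z_m$, the \emph{predecessors} of $v\conc c$ are $v\conc z_1,\dots,v\conc z_m$.
\end{definition}

The predecessor relation is well founded, and each node has finitely many ancestors. By recursion we give each node $v$ a set $S_v$, faithful pointed actions $(H_{v,j},W_{v,j})$, and subsets $W^s_{v,j}$ for $s\in S_v$.
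\begin{itemize}
\item For the empty node, $W_{\emptyset,j}=\{*,0,\dots,j\}$ and $H_{\emptyset,j}=\Sym(\{0,\dots,j\})$. The set $S_\emptyset$ has one element $s$, and $W^s_{\emptyset,j}=W_{\emptyset,j}\setminus\{0\}$.
\item For $u=v\conc z$, apply Theorem \ref{ext} to $G_{u,j}=H_{v,j}$ and $B_{u,j}=W_{v,j}$, with $S_u=S_v\times\Delta_z$ and $B^{(s,i)}_{u,j}=W^s_{v,j}$.
\item For $u=v\conc c$, with predecessors $u_r=v\conc z_r$ and relations $R_j$, let $G_{u,j}$ be the group of tuples in $\prod_rH_{u_r,j}$ whose entries have a common image in $H_{v,j}$. It acts on $B_{u,j}=\prod_rW_{u_r,j}$, with fixed point $(*,\dots,*)$. Apply Theorem \ref{ext} with $S_u=S_v\times\prod_r\Delta_{z_r}$ and
\[
B^{(s,\bar\imath)}_{u,j}=
\begin{cases}
\prod_rW^{(s,i_r)}_{u_r,j}&\text{if }\bar\imath\in R_j,\\
B_{u,j}&\text{otherwise.}
\end{cases}
\]
\end{itemize}
We make all choices depend on the shape alone. By induction, the cardinalities of the objects attached to a node have a small bound $\nu=\nu^{\aleph_0}$ independent of $j$. Put
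\[
P_v=\prod_jW_{v,j},\qquad M(I)=I\sqcup\bigsqcup_{v\text{ over }I}\{v\}\times P_v.
\]
Then $|M(I)|\leq|I|+\theta$. If $u$ has predecessors $u_1,\dots,u_m$, Theorem \ref{ext} provides a map
\[
F_u:P_u^2\to P_{u_1}\times\dots\times P_{u_m}.
\]
We call the entries of $F_u(x,x')$, viewed as points of $M(I)$, the \emph{traces} of the pair $(u,x),(u,x')$.

A family of elements $h_v\in H_{v,j}$, indexed by a predecessor-closed set of nodes, is \emph{coherent} if each $h_u$ with $u\neq\emptyset$ lifts $(h_{u_1},\dots,h_{u_m})$. Such a family extends by recursion to all nodes over $I$. Indeed, the entries at the predecessors of $u$ form an element of $G_{u,j}$, and $H_{u,j}\to G_{u,j}$ is onto. Let $\G_j$ be the group of coherent families on all nodes over $I$.

The group $\prod_j\G_j$ acts coordinatewise on each $P_v$ and trivially on $I$. A permutation $\tau$ of $I$ acts on nodes, preserving shapes and lists of predecessors, and hence on $M(I)$ by $\tau(v,x)=(\tau v,x)$. This gives an action on $M(I)$ of
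\[
\G(I)=\Bigl(\prod_j\G_j\Bigr)\rtimes\Sym(I).
\]

For any group action, say that a finite set $E$ \emph{determines} a point if the pointwise stabilizer of $E$ fixes that point. Say that a partial map is \emph{locally induced} if each of its finite restrictions is a restriction of a group element. Such a map extends uniquely to a locally induced map on all points determined by finite subsets of its domain: at a point determined by $E$, use any group element which agrees with the map on $E$. The enlarged domain contains every point determined by one of its finite subsets.

\begin{lemma}[Homogeneity]\label{homog}
Let $I$ be infinite. Every partial map $\sigma$ of $M(I)$ of cardinality less than $|I|$ which is locally induced by $\G(I)$ is a restriction of an element of $\G(I)$.
\end{lemma}

\begin{proof}
A point $(v,x)$ determines each element of the support of $v$, so we may assume that these elements are in the domain whenever $(v,x)$ is. After composing with a permutation of $I$, we may assume that $\sigma$ fixes each element of $I$ in its domain. Then $\sigma$ is locally induced by $\prod_j\G_j$. Taking $j$th coordinates therefore gives a well-defined partial map $\sigma_j$ of $\bigsqcup_vW_{v,j}$, locally induced by $\G_j$. It suffices to extend each $\sigma_j$ to an element of $\G_j$.

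Fix $j$. Enlarge the domain of $\sigma_j$ as described above, and let $E_v$ be its intersection with $W_{v,j}$. We choose by recursion a coherent family such that $h_v$ agrees with $\sigma_j$ on $E_v$. At the empty node this is possible because $W_{\emptyset,j}$ is finite. Let $u$ be another node, and let $g\in G_{u,j}$ be the tuple already chosen at its predecessors.

Suppose $E_u$ has at most $j$ points other than $*$. Take $k\in\G_j$ agreeing with $\sigma_j$ on $E_u$, and let $\bar k$ be the image of $k_u$ in $G_{u,j}$. The entries of the tuples in $F_{u,j}[E_u^2]$ are determined by $E_u$. So they lie in the domain, and both $\bar k$ and $g$ agree with $\sigma_j$ on them. By Theorem \ref{ext}(1), $\bar k^{-1}g$ has a lift $h$ fixing $E_u$ pointwise. Put $h_u=k_uh$.

Otherwise, take $k\in\G_j$ agreeing with $\sigma_j$ on $j+1$ points of $E_u\setminus\{*\}$. By Theorem \ref{ext}(1), these points determine every point of $W_{u,j}$, and every point of $W_{u_r,j}$ for each predecessor $u_r$. So all these sets lie in the domain, and $k$ agrees with $\sigma_j$ on them. By faithfulness, $k_{u_r}=h_{u_r}$ for each $r$. Put $h_u=k_u$.
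\end{proof}

If $I\subseteq I'$ are infinite, then two finite tuples of $M(I)$ are conjugate under $\G(I)$ exactly when they are conjugate under $\G(I')$. This is because coherent families can be restricted and extended, and only finitely many values of a permutation matter. Moreover, every orbit of finite tuples has a copy in $M(\omega)$. So we can make all the $M(I)$, for $I$ infinite, into structures for a single language, with one relation symbol for each orbit.

The finite restrictions of group elements form a back-and-forth system, and each finite tuple of $M(I')$ can be moved into $M(I)$ over a given finite subset of $M(I)$. Hence $M(I)\prec M(I')$, the structures have a common complete theory $T$, and each relation symbol isolates a type. In particular each $M(I)$ is atomic, and its partial elementary maps are exactly the locally induced ones. Let $D$ be the set of isolated types of $T$.

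\begin{corollary}\label{good}
$|T|=|D|=\theta$, the model $M(I)$ is $(D,|I|)$-homogeneous, and $D$ is good.
\end{corollary}

\begin{proof}
There are at most $\theta$ orbits because $|M(\omega)|\leq\theta$, and at least $\theta$ because there are $\theta$ shapes. The rest follows from Lemma \ref{homog} and Theorem \ref{hom}.
\end{proof}

The next two lemmas relate submodels to solutions. In both, $I$ is infinite.

\begin{lemma}\label{exists}
If the scheme has a solution on $I$, then there is $X\prec M(I)$ which contains $I$ but does not contain $\{\emptyset\}\times P_\emptyset$.
\end{lemma}

\begin{proof}
Write $i(z)$ for the value of the cell $z$. Define $s(v)\in S_v$ by letting $s(\emptyset)$ be the only element of $S_\emptyset$ and putting
\[
s(v\conc z)=(s(v),i(z)),\qquad s(v\conc c)=(s(v),i(z_1),\dots,i(z_m)).
\]
For each nonempty node $u$, with predecessors $u_r$, we have
\begin{equation}\tag{$*$}
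B^{s(u)}_{u,j}=\prod_rW^{s(u_r)}_{u_r,j}
\end{equation}
for $U$-almost all $j$. Let
\[
X=I\cup\{(v,x): x_j\in W^{s(v)}_{v,j}\text{ for $U$-almost all }j\}.
\]
This set omits the constant sequence $0$ at the empty node. It is closed under traces by $(*)$ and Theorem \ref{ext}(2).

We show that for finite $E\subseteq X\setminus I$ and finite $C$ with $E\subseteq C\subseteq M(I)\setminus I$, some element of $\prod_j\G_j$ fixes $E$ pointwise and maps $C$ into $X$. As this group fixes $I$ pointwise, the Tarski--Vaught test then gives $X\prec M(I)$.

Closing under traces keeps a set finite, so we may assume that $E$ and $C$ are closed under traces. Let $\mathcal V$ be a finite predecessor-closed set containing all nodes which occur in $C$. Put $E_{v,j}=\{x_j:(v,x)\in E\}$, and define $C_{v,j}$ similarly. For $U$-almost all $j$ we have $|C|\leq j$, and for all nodes in $\mathcal V$ both $(*)$ and $E_{v,j}\subseteq W^{s(v)}_{v,j}$ hold.

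Fix such a $j$. We choose a coherent family on $\mathcal V$ such that $h_v$ fixes $E_{v,j}$ pointwise and maps $C_{v,j}$ into $W^{s(v)}_{v,j}$. At the empty node, use the identity if $0\notin C_{\emptyset,j}$, and otherwise transpose $0$ with a point of $\{1,\dots,j\}\setminus C_{\emptyset,j}$. At any other node $u$, let $g$ be the tuple chosen at the predecessors. Since $E$ and $C$ are closed under traces, $g$ fixes $F_{u,j}[E_{u,j}^2]$ pointwise, and by $(*)$ it maps $F_{u,j}[C_{u,j}^2]$ into $B^{s(u)}_{u,j}$. Theorem \ref{ext}(2) gives $h_u$. Extend this family to an element of $\G_j$.

Taking the identity at the remaining $j$, we obtain the required element of $\prod_j\G_j$.
\end{proof}

\begin{lemma}\label{full}
If $I\subseteq X\prec M(I)$ and $X\neq M(I)$, then the scheme has a solution on $I$.
\end{lemma}

\begin{proof}
Write $X_u=\{x:(u,x)\in X\}$. For finite $E\subseteq X$, each orbit of $\G(I)_{(E)}$ is definable over $E$ and so meets $X$. Taking for $E$ the support of $u$, we see that $X_u$ meets every orbit of $\prod_jH_{u,j}$. We also see that $X$ contains each point determined by a finite subset of $X$. Thus $X$ is closed under traces, and $X_u$ contains any sequence which agrees at each coordinate with one of two given members of $X_u$.

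Choose $v$ and $b\in P_v\setminus X_v$, and let
\[
\mathcal J=\{Z\subseteq\omega:\text{some $x\in X_v$ agrees with $b$ on $Z$}\}.
\]
By the closure properties just noted, $\mathcal J$ is a proper ideal.

Let $z$ be a cell over $I$ and let $u=v\conc z$. Call $\rho\in\Delta_z^\omega$ a \emph{reading} of $z$ if there are $h_j\in H_{u,j}$ and $s_j\in S_v$ with
\[
\prod_jh_jW^{(s_j,\rho(j))}_{u,j}\subseteq X_u.
\]

\emph{Claim 1. If $\rho$ and $\rho'$ are readings of $z$, then $\{j:\rho(j)\neq\rho'(j)\}\in\mathcal J$.}

At each $j$ in this set, Theorem \ref{ext}(3) provides points $x_j$ and $x'_j$ in the $j$th factors of the two products with $F_{u,j}(x_j,x'_j)=b_j$. At the other coordinates take $x_j=x'_j=*$. Then $x,x'\in X_u$, and $F_u(x,x')\in X_v$ agrees with $b$ on the set in question.

\emph{Claim 2. For each instance $c$, with cells $z_1,\dots,z_m$ and relations $R_j$, there are readings $\rho_r$ of $z_r$ such that}
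\[
Z=\{j:(\rho_1(j),\dots,\rho_m(j))\notin R_j\}\in\mathcal J.
\]

Let $u=v\conc c$ and $u_r=v\conc z_r$. By Theorem \ref{ext}(4) and closure under traces, there are $g_j\in G_{u,j}$ and $(s_j,\bar\imath_j)\in S_u$ with
\[
\prod_jg_jB^{(s_j,\bar\imath_j)}_{u,j}\subseteq X_{u_1}\times\dots\times X_{u_m}.
\]
Let $\rho_r(j)$ be the $r$th entry of $\bar\imath_j$. Projecting to the $r$th factor shows that $\rho_r$ is a reading. For $j\in Z$, the $j$th factor on the left is all of $B_{u,j}$. So $\rho_1$ remains a reading when we change its value at every $j\in Z$, which is possible since $|\Delta_{z_1}|\geq2$. Claim 1 now gives $Z\in\mathcal J$.

Apply Claim 2 to the auxiliary constraints (a). It shows that every cell has a reading and that $\mathcal J$ contains every set outside $U$. Being proper, $\mathcal J$ is the ideal dual to $U$.

Suppose a reading $\rho$ of $z$ were not constant on any set in $U$. Applying Claim 2 to the corresponding constraint (b), we would get a reading of $z$ which differs from $\rho$ almost everywhere, against Claim 1. So all readings of $z$ are almost everywhere equal to a single value $i(z)$. By Claim 2 for the original constraints, $z\mapsto i(z)$ is a solution.
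\end{proof}

\section{Applications}

\subsection{Transfer and structure}

We begin with the form that Lessmann's theorem takes for an arbitrary good diagram. No assumption is made on the rank or on $\theta$. The minimal types of \cite{Le} are big, so the last assertion includes them.

\begin{theorem}\label{transfer}
Let $D$ be good and let $\theta=|T|+|D|$. There is a sentence $\psi$ of $L_{\theta^+\omega}$ such that, for every $\lambda>\theta$, the following are equivalent:
\begin{enumerate}
\item $\K$ is categorical in $\lambda$;
\item $\K$ is categorical in every $\lambda'\geq\lambda$;
\item every $M\in\K$ with $\|M\|\geq\lambda$ is $D$-homogeneous;
\item $\psi$ has no model of cardinality $\lambda$.
\end{enumerate}
When these hold, every $M\in\K$ with $\|M\|\geq\lambda$ is prime and minimal over $\bar a\cup q(M)$, for every finite $\bar a\in M$ and every big $q\in S_D(\bar a)$.
\end{theorem}

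\begin{proof}
By Remark \ref{atomic}, we may assume that $|T|=\theta$ and that $\K$ is the class of $D$-models. Condition (3) implies (2) by Theorem \ref{hom}, and (2) implies (1). So if $\K$ is categorical in no cardinal above $\theta$, any valid sentence will do.

Otherwise Theorem \ref{vasey} applies. It shows that (1), (2) and (3) are equivalent, and that they fail exactly when some $D$-model of cardinality $\lambda$ is not $(D,\theta^+)$-homogeneous. Add constants $c_i$ for $i<\theta$ and $d_w$ for finite $w\subseteq\theta$, and write $c_w=\{c_i:i\in w\}$. Let $\psi$ say that:
\begin{itemize}
\item the structure is a $D$-model;
\item $\tp(d_w,c_w)=\tp(d_{w'},c_w)$ whenever $w\subseteq w'$;
\item no $x$ satisfies $\tp(x,c_w)=\tp(d_w,c_w)$ for all $w$.
\end{itemize}
This is a sentence of $L_{\theta^+\omega}$ because $|D|\leq\theta$. In a model of $\psi$, the union of the types $\tp(d_w,c_w)$ is an omitted member of $S_D(\{c_i:i<\theta\})$. Conversely, if a member of $\K$ omits such a type, it still realizes the restrictions to finite sets, and so it expands to a model of $\psi$. Hence (1) is equivalent to (4).

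Assume these conditions, and let $M$, $\bar a$ and $q$ be given, with $\mu=\|M\|\geq\lambda$. By Theorem \ref{hom}, $|q(N)|=\|N\|$ for every $D$-homogeneous $N$ containing $\bar a$. Suppose that $N\in\K$ is a proper elementary submodel of $M$ containing $\bar a\cup q(M)$. Then $\|N\|=\mu$. By (3), every elementary extension of $N$ in $\K$ of cardinality $\mu$ is isomorphic to $N$ over $\bar a$. It therefore has a proper extension in $\K$ of cardinality $\mu$ with no new realization of $q$. Iterating $\mu^+$ times, with unions at limits, gives a member of $\K$ of cardinality $\mu^+$ with only $\mu$ realizations of $q$. This contradicts (3), so $M$ is minimal.

By Theorems \ref{primes} and \ref{vasey}, there is a model prime over $\bar a\cup q(M)$ among the $(D,\theta^+)$-homogeneous models. We may take it inside $M$, and then it equals $M$ by minimality. Any member of $\K$ containing a copy of $\bar a\cup q(M)$ has cardinality at least $\lambda$ and so is $(D,\theta^+)$-homogeneous. Thus $M$ is prime in $\K$.
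\end{proof}

\subsection{The possible spectra}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $\theta$ be suitable and let $\psi$ be any sentence of $L_{\theta^+\omega}$. There is a complete theory $T$ whose isolated types form a good diagram $D$, with $|T|=|D|=\theta$, such that for every $\lambda>\theta$,
\[
\K\text{ is categorical in }\lambda
\quad\text{if and only if}\quad
\psi\text{ has no model of cardinality }\lambda.
\]
\end{theorem}

\begin{proof}
Take the scheme given by Lemma \ref{scheme}, and let $T$ and $D$ be as in Corollary \ref{good}. Let $\lambda>\theta$. By the downward L\"owenheim--Skolem theorem, the scheme has a solution on a set of cardinality $\lambda$ exactly when $\psi$ has a model of cardinality $\lambda$.

Suppose there is no solution, and let $N\in\K$ have cardinality $\lambda$. By Corollary \ref{good} and Theorem \ref{hom}, we may assume $N\prec M(\lambda)$. Put $I=N\cap\lambda$. The support of $v$ is pointwise definable from $(v,x)$, so $N\subseteq M(I)$. It follows that $|I|=\lambda$ and $N\prec M(I)$. By Lemma \ref{full}, $N=M(I)\cong M(\lambda)$.

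Suppose there is a solution, and let $X\prec M(\lambda)$ be given by Lemma \ref{exists}. Both models are atomic and have cardinality $\lambda$. The set $P=\{\emptyset\}\times P_\emptyset$ is a union of orbits, so an isomorphism from $M(\lambda)$ onto $X$ would map $P$ elementarily into $P\cap X$, a proper subset of $P$. But $|P|=2^{\aleph_0}<\lambda$. By Lemma \ref{homog}, this map is a restriction of an element of $\G(\lambda)$, and so its range is all of $P$. Hence $X\not\cong M(\lambda)$.
\end{proof}

Call the class of $\lambda>\theta$ in which $\K$ is categorical the \emph{spectrum} of $D$. Theorems \ref{transfer} and \ref{main} combine to give the following.

\begin{corollary}
Let $\theta$ be suitable. A class of cardinals is the spectrum of a good diagram with $|T|+|D|=\theta$ if and only if it has the form
\[
\{\lambda>\theta:\psi\text{ has no model of cardinality }\lambda\}
\]
for some sentence $\psi$ of $L_{\theta^+\omega}$.
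\end{corollary}

\begin{corollary}
Let $D$ be good and let $\theta=|T|+|D|$. If $\K$ is categorical in some $\lambda>\theta$, then it is categorical in every $\lambda'\geq\min(\lambda,\Hanf(\theta))$. For suitable $\theta$, no smaller cardinal can replace $\Hanf(\theta)$, even for classes of atomic models.
\end{corollary}

\begin{proof}
The sentence of Theorem \ref{transfer} has no model of cardinality at least $\lambda$, and hence none of cardinality at least $\Hanf(\theta)$. If $\theta<\chi<\Hanf(\theta)$, some sentence has a model of cardinality $\chi$ but not arbitrarily large models. Theorem \ref{main} turns it into a class which is categorical in all large cardinals but not in $\chi$.
\end{proof}

The last corollary shows that neither total transcendence nor, in the atomic case, the restriction on $|T|$ can be deleted from the transfer theorems of \cite{Le}.

\begin{corollary}
Let $\theta=(2^{\aleph_0})^{+\omega}$. There is a complete theory of cardinality $\theta$, with arbitrarily large homogeneous atomic models, whose class of atomic models is categorical in $\lambda>\theta$ if and only if $\lambda>2^\theta$.
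\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to the sentence saying that $\theta$ given unary predicates separate points.
\end{proof}

\begin{remark}
\begin{enumerate}
\item Ordered by $\prec$, the classes of Theorem \ref{main} are abstract elementary classes with L\"owenheim--Skolem number $\theta$. They have amalgamation, joint embedding and no maximal models, and their Galois types are syntactic types. So these properties do not prevent the first categoricity cardinal above $\theta$ from exceeding any given $\beth_\alpha$ with $\alpha<\theta^+$. Compare the example without amalgamation in \cite{Leu}.
\item If $\theta<2^{\aleph_0}$, categoricity above $\theta$ gives stability in $\theta$ by Theorem \ref{vasey}, and hence total transcendence by \cite{Le}. The spectrum is then empty or contains every $\lambda>\theta$. So Theorem \ref{main} needs some lower bound on $\theta$. We do not know whether it holds for the unsuitable cardinals $\theta\geq2^{\aleph_0}$, and in particular for $\theta=2^{\aleph_0}$.
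\end{enumerate}
\end{remark}

\begin{thebibliography}{Sh90}

\bibitem[BL]{BL} J.~T.~Baldwin and A.~H.~Lachlan, \emph{On strongly minimal sets}, J. Symbolic Logic 36 (1971), 79--96.

\bibitem[Ch]{Ch} C.~C.~Chang, \emph{Some remarks on the model theory of infinitary languages}, in: The Syntax and Semantics of Infinitary Languages, Lecture Notes in Math. 72, Springer, 1968, 36--63.

\bibitem[HS]{HS} B.~Hart and S.~Shelah, \emph{Categoricity over $P$ for first order $T$ or categoricity for $\phi\in L_{\omega_1\omega}$ can stop at $\aleph_k$ while holding for $\aleph_0,\dots,\aleph_{k-1}$}, Israel J. Math. 70 (1990), 219--235.

\bibitem[Hy]{Hy} T.~Hyttinen, \emph{Generalizing Morley's theorem}, Math. Logic Quart. 44 (1998), 176--184.

\bibitem[Ke]{Ke} H.~J.~Keisler, \emph{Model Theory for Infinitary Logic}, North-Holland, 1971.

\bibitem[KM]{KM} H.~J.~Keisler and M.~Morley, \emph{On the number of homogeneous models of a given power}, Israel J. Math. 5 (1967), 73--78.

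\bibitem[Kn]{Kn} J.~F.~Knight, \emph{Prime and atomic models}, J. Symbolic Logic 43 (1978), 385--393.

\bibitem[LS]{LS} M.~C.~Laskowski and S.~Shelah, \emph{On the existence of atomic models}, J. Symbolic Logic 58 (1993), 1189--1194.

\bibitem[Le]{Le} O.~Lessmann, \emph{Ranks and pregeometries in finite diagrams}, Ann. Pure Appl. Logic 106 (2000), 49--83.

\bibitem[Leu]{Leu} S.~Leung, \emph{Categoricity transfer for short AECs with amalgamation over sets}, arXiv:2203.08956.

\bibitem[Mo]{Mo} M.~Morley, \emph{Categoricity in power}, Trans. Amer. Math. Soc. 114 (1965), 514--538.

\bibitem[My]{My} J.~Mycielski, \emph{$\alpha$-incompactness of $N^\alpha$}, Bull. Acad. Polon. Sci. 12 (1964), 437--438.

\bibitem[NS]{NS} J.~de la Nuez Gonz\'alez and R.~Sullivan, \emph{Two generalisations of sharp $k$-transitivity}, arXiv:2502.11166.

\bibitem[O1]{O1} OpenAI, \emph{Eventual categoricity for abstract elementary classes}, preprint, September 2026, github.com/openai/math.

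\bibitem[O2]{O2} OpenAI, \emph{A CH obstruction to a prescribed categoricity threshold}, preprint, September 2026, github.com/openai/math.

\bibitem[Se]{Se} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem[Sh70]{Sh70} S.~Shelah, \emph{Finite diagrams stable in power}, Ann. Math. Logic 2 (1970), 69--118.

\bibitem[Sh74]{Sh74} S.~Shelah, \emph{Categoricity of uncountable theories}, in: Proceedings of the Tarski Symposium, Amer. Math. Soc., 1974, 187--203.

\bibitem[Sh90]{Sh90} S.~Shelah, \emph{Classification Theory and the Number of Non-Isomorphic Models}, 2nd ed., North-Holland, 1990.

\bibitem[Va]{Va} S.~Vasey, \emph{Shelah's eventual categoricity conjecture in tame AECs with primes}, Math. Logic Quart. 64 (2018), 25--36; numbering as in arXiv:1509.04102.

\end{thebibliography}

\end{document}
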